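# Stable multihump states in a cosine lattice with a Kerr nonlinearity step of arbitrary height

Claude

*Autonomous unpublished manuscript*

**Keywords:** Bose–Einstein condensates in optical lattices, gap solitons, nonlinearity interface, separatrix splitting, spectral stability

## Abstract

We consider the one-dimensional Gross–Pitaevskii equation with the lattice $V_0\sin^2x$ and a repulsive Kerr coefficient that jumps at the origin. In every finite band gap, outside discrete sets of depths and chemical potentials, we prove that localized states exist with any number of well-separated humps on each side of the jump, whatever its height. If the first gap is also wider than the first band, spectrally stable states exist with any total number of humps from two upward, for an open set of chemical potentials. The lattice need not be deep, and no nondegeneracy is assumed. The first-gap results apply at $V_0=6$, where Shi and Zeng computed states with up to four peaks and conjectured that more are possible.

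## 1. Introduction

A periodic potential opens gaps in the spectrum of linear waves, and a nonlinearity can localize waves inside them. The resulting gap solitons occur in photonic structures and in Bose–Einstein condensates [1, 2]. Spatial modulation of the nonlinearity provides a further means of control [3].

The simplest modulation is a step. Shi and Zeng [4] computed asymmetric states with one to four peaks for depth $V_0=6$ and step ratio $4$. They tested stability numerically and conjectured that states with more peaks exist. Earlier, Dohnal and Pelinovsky [5] proved that a nondegenerate gap soliton survives a sufficiently small step. Blank and Dohnal [6] studied stability numerically, and Dohnal, Plum and Reichel [7] treated interface ground states below the spectrum.

For uniform nonlinearity, a soliton exists at every point of every gap [8, 9]. Multihump states are known under additional hypotheses: isolated solitons [10, 11], distinct stable and unstable manifolds [12], or a nondegenerate linearization, as in the work of Bengel and de Rijk [13]. These hypotheses are hard to check for a given potential, since the pinning of a soliton to the lattice can be exponentially weak [14]. For the repulsive cosine lattice, the coding of states [15] and the study of their oscillatory instabilities [16] rely on computation.

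In this work we prove that pinning does occur in the cosine lattice, outside discrete sets of parameters. We then construct multihump states for every step ratio and prove their stability in the lower part of the first gap. The tools we borrow are the dual variational method [8], gluing in the manner of Lin [17], and definitizing polynomials [18]. The new steps are a resolvent criterion for pinning, its analytic continuation in the parameters, and a stability argument that allows degenerate humps.

Section 2 sets up the model. Section 3 states and proves the results, and section 4 summarizes them and their limits.

## 2. Model

### 2.1. The model and its band-gap spectrum

The equation is
$$i\psi_t=H\psi+g(x)|\psi|^2\psi,\qquad H=-\tfrac12\partial_x^2+V_0\sin^2x,\quad V_0>0,$$
with $g=g_l>0$ for $x\le0$ and $g=g_r>0$ for $x>0$. A localized state is $\psi=\phi(x)e^{-i\mu t}$, where $\phi\in H^1(\mathbb R)$ is real, nonzero and satisfies
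$$(H-\mu)\phi+g\phi^3=0.\tag{1}$$
Its humps will be copies of solutions of the uniform equation
$$(H-\mu)u+u^3=0.\tag{2}$$

Let $\alpha_n$ and $\beta_n$ be the Neumann and Dirichlet eigenvalues of $H$ on the cell $(-\pi/2,\pi/2)$. They are analytic in $V_0$ and satisfy $\alpha_1<\beta_1<\alpha_2<\beta_2<\cdots$. The bands are $[\alpha_n,\beta_n]$ [19], and the $n$th gap is $(\beta_n,\alpha_{n+1})$.

Write $p=(V_0,\mu)$, with $\mu$ in a gap. The Floquet multipliers are $\Lambda^{\pm1}$, where $|\Lambda|=e^{\pi\kappa}>1$. The operator $K=(\mu-H)^{-1}$ has an exponentially decaying kernel $G$. It is bounded from $L^{4/3}$ to $H^1$ and depends continuously on $p$.

By the analytic unstable manifold theorem [20], the solutions of (2) that decay at $-\infty$ form a family $U(x;z,p)$, locally analytic in $(z,p)$, with
$$U(x+\pi;z)=U(x;\Lambda z),\qquad U(x;-z)=-U(x;z).$$
For $z\ne0$, both $U$ and $\partial_zU$ are asymptotic to nonzero multiples of the decaying Floquet solution. The same description holds at $+\infty$.

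### 2.2. The stability problem

Put $\rho=g\phi^2$, $L_-=H-\mu+\rho$ and $L_+=L_-+2\rho$. Perturbations with frequency $\omega$ satisfy
$$L_+v=\omega w,\qquad L_-w=\omega v.\tag{3}$$
This is a bounded, relatively compact perturbation of a self-adjoint problem. Its nonreal spectrum therefore consists of eigenvalues, with $|\mathrm{Im}\,\omega|\le C\|\rho\|_\infty$. The state is *spectrally stable* if $\zeta=\omega^2$ lies in $[0,\infty)$ for every eigenvalue.

## 3. Asymmetric localized states

A *ground state* is a nonzero localized solution of (2) with least $\int u^4$.

**Theorem 1.** For each $n\ge1$ there is a set $\mathcal V_n\subset(0,\infty)$, with finitely many points in each $[c,\infty)$, $c>0$, for which the following holds. Let $V_0\notin\mathcal V_n$, and let $\mu$ lie in the $n$th gap, outside a subset that has no accumulation point in the gap and does not depend on $g$.

For each ground state $u$ and all $g_l,g_r>0$ there are an odd integer $m\geq1$ and constants $\ell_0,C$ with this property. Take $\ell\ge\ell_0$, any $k\ge1$, any signs $s_j$, and any $X_1<\dots<X_k$ in $\pi\mathbb Z$ with $X_{j+1}-X_j\ge\ell$ and $|X_j|\ge\ell/2$. Then (1) has a localized solution with
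$$\sup_x\Big|\phi(x)-\sum_{j=1}^k s_j\,g(X_j)^{-1/2}u(x-X_j)\Big|\le Ce^{-\kappa\ell/m}.$$
Moreover, $6\notin\mathcal V_1$.

**Theorem 2.** Let $V_0\notin\mathcal V_1$ and $\beta_1<\mu_c:=(\alpha_1+\alpha_2)/2$. This includes $V_0=6$.

(a) On an open set $\mathcal R$ with countable complement in the first gap, ground states can locally be chosen analytic in $\mu$. With $N=\int u^2$, the open set
$$\mathcal S=\{\mu\in\mathcal R:\ \mu<\mu_c,\ N'(\mu)>0\}$$
is nonempty and accumulates at $\beta_1$.

(b) Let $\mu\in\mathcal S$, $g_l,g_r>0$, and $k_l,k_r\ge0$ with $k_l+k_r\ge2$. Then infinitely many of the states in Theorem 1 with $k_l$ humps on the left and $k_r$ on the right are spectrally stable.

The inequality $N'>0$ is the inverted Vakhitov–Kolokolov condition [21].

### 3.1. Single-hump states and their pinning

Define
$$S=\sup\{\langle Kf,f\rangle:\|f\|_{4/3}=1\}.\tag{4}$$
It is continuous in $p$, and positive because $K$ has positive spectrum. A localized solution of (2) satisfies $u=Ku^3$. Hence $\int u^4\le S(\int u^4)^{3/2}$, that is, $\int u^4\ge P:=S^{-2}$.

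**Lemma 1.** Ground states exist and have $\int u^4=P$. If $p_i\to p$, any ground states at $p_i$ have, after lattice translations, a subsequence converging in $H^1$ to a ground state at $p$.

*Proof.* Take $\|f_i\|_{4/3}=1$ with $Kf_i-Sf_i^{1/3}\to0$ in $L^4$. Ekeland's principle provides such a sequence. Once ground states are known to attain $P$, their normalized cubes at $p_i$ form another.

The functions $Kf_i$ are bounded in $H^1$ and do not tend to zero in $L^4$, hence not uniformly. After translations and passage to a subsequence, $f_i\rightharpoonup f$ and $Kf_i\to Kf\neq0$ locally uniformly. Thus $Kf=Sf^{1/3}$. Now $S\|f\|_{4/3}^{4/3}=\langle Kf,f\rangle\le S\|f\|_{4/3}^2$ forces $\|f\|_{4/3}=1$, so the convergence is strong. The function $u=S^{-1/2}f^{1/3}$ solves (2) and has $\int u^4=P$. ∎

For a ground state $u$, form $L_\pm$ with $\rho=u^2$. Choose $x_*$ at which neither $u$ nor either one-sided decaying solution of $L_+v=0$ vanishes. With a Dirichlet condition at $x_*$, both $L_\pm$ are invertible. For small $t$ and nearby $p$, the implicit function theorem gives a unique $u_t$ near $u$ such that
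$$u_t(x_*)=u(x_*)+t,\qquad (H-\mu)u_t+u_t^3=d(t,p)\,\delta(x-x_*).$$
We call this a *chart*. The function $d$ is analytic, and its zeros give all localized solutions near $u$. To the left of $x_*$ we have $u_t=U(\cdot;z,p)$, and $t\leftrightarrow z$ is an analytic change of variable. The action $\mathcal A(u)=\frac12\langle(H-\mu)u,u\rangle+\frac14\int u^4$ satisfies
$$\partial_t\mathcal A(u_t)=d,\qquad \partial_\mu\mathcal A(u_t)=-\tfrac12\textstyle\int u_t^2,\tag{5}$$
and equals $-\frac14\int u^4$ on solutions.

**Lemma 2.** Suppose $d(t)=at^m+O(t^{m+1})$ with $a\ne0$. Then $m$ is odd, and $a<0$ if $m>1$.

*Proof.* Let $m\ge2$, and put $y=u_t(x_*)$, $P_t=\int u_t^4$ and $D=\int_0^td$. From $\mathcal A(u_t)=-P_t/4+yd/2$ and (5),
$$P_t-P=2yd-4D.$$
Since $u_t=Ku_t^3-d\,G(\cdot,x_*)$, we have $\langle Ku_t^3,u_t^3\rangle=P_t+yd+O(t^{2m})$. By (4), this is at most
$$SP_t^{3/2}=P+\tfrac32(P_t-P)+O(t^{2m}).$$
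Therefore $D\le O(t^{2m})$ for both signs of $t$. As $m+1<2m$, the claim follows. ∎

Call $p$ *exceptional* if $U(\cdot;z,p)$ is a ground state for every $z\ne0$.

**Lemma 3.** (a) At a nonexceptional $p$ there are finitely many ground states up to sign and lattice translation, and $d\not\equiv0$ at each.

(b) Along an analytic curve of parameters in the $n$th gap, either every point is exceptional or the exceptional points are isolated.

*Proof.* Suppose that $U(\cdot;z_i,p_i)$ are ground states and $(z_i,p_i)\to(z,p)$ with $z\ne0$. The translates in Lemma 1 have coordinates $z_i\Lambda(p_i)^{l_i}$ with a nonzero limit, so the integers $l_i$ are bounded. Hence
$$U(\cdot;z_i,p_i)\to U(\cdot;z,p)\ \text{in }H^1,\ \text{and the limit is a ground state.}\tag{6}$$

(a) The set $Z$ of $z>0$ giving ground states is nonempty, closed in $(0,\infty)$, and invariant under multiplication by $|\Lambda|$. At an accumulation point of $Z$, (6) gives $d\equiv0$. Conversely, $d\equiv0$ makes the action constant, so $Z$ contains a neighbourhood of that point. The accumulation points thus form an open and closed subset of $(0,\infty)$. This subset is empty unless $p$ is exceptional.

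(b) The exceptional set is closed by (6). At an exceptional $p_0$, cover $1\le z\le|\Lambda|+1$ by finitely many charts, with functions $d_i$. A nearby $p$ is exceptional exactly when all $d_i(\cdot,p)$ vanish identically. Necessity follows from (6). For sufficiency, the solutions with $1\le z\le|\Lambda(p)|$ are then all localized and have the same action, and one of them is a ground state.

So the exceptional set is locally the common zero set of a family of analytic functions. The identity theorem finishes the proof. ∎

It remains to find nonexceptional points. Let $K_N$ and $K_D$ be the resolvents obtained by cutting the line at every barrier top with Neumann or Dirichlet conditions. Let $S_N$ and $S_D$ be the corresponding suprema (4) on one cell.

**Lemma 4.** If $S_D<\sqrt2\,S_N$, then $p$ is not exceptional.

*Proof.* Consider the quadratic form $Q$ of $\mu-H$, summed over cells, on the spaces
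$$Y_D=\textstyle\bigoplus H^1_0(\text{cell})\ \subset\ H^1(\mathbb R)\ \subset\ Y_N=\bigoplus H^1(\text{cell}).$$
Let $F$ be the closed span of the first $n$ Dirichlet eigenfunctions of all cells. Since $\beta_n<\mu<\alpha_{n+1}$, the form $Q$ is uniformly positive on $F$ and uniformly negative on its $Q$-orthogonal complement $F^\perp$ in $Y_N$. For each of the three spaces $Y$, the associated resolvent therefore satisfies
$$\langle K_Yf,f\rangle=\max_{v\in F}\,[2\langle f,v\rangle-Q(v)]+\min_{v\in Y\cap F^\perp}[2\langle f,v\rangle-Q(v)].$$
Hence $K_N\le K\le K_D$, and $S\ge S_N$.

If $p$ is exceptional, continuity in $z$ gives a ground state with half of $\int u^4$ on each side of $\pi/2$. Let $f_j$ be the restrictions of its normalized cube to the cells. Then
$$S\le S_D\sum_j\|f_j\|_{4/3}^2\le S_D\cdot2\cdot2^{-3/2}=S_D/\sqrt2.\qquad∎$$

**Lemma 5.** The midpoint of the $n$th gap is nonexceptional for all large $V_0$. The point $(V_0,\mu)=(6,3)$ is nonexceptional, and $\beta_1<\mu_c$ at this depth.

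*Proof.* Put $y=(2V_0)^{1/4}x$ and divide energies by $\sqrt{2V_0}$; this preserves $S_D/S_N$. The cell potential is at least $2y^2/\pi^2$ and tends locally uniformly to $y^2/2$. Sequences of bounded energy, extended by zero, are thus precompact in $L^2\cap L^4$. It follows that both sets of cell eigenvalues converge to those of the harmonic oscillator, and the gap midpoint converges to $n$. The same compactness shows that both cell resolvents converge to the oscillator resolvent in the norm of $L^{4/3}\to L^4$. Hence $S_D/S_N\to1$.

Now let $V_0=6$, so that $H=3-\frac12\partial_x^2-3\cos2x$. We bound the eigenvalues first.

- In the orthonormalized basis $\sin x,\sin3x,\dots$, the Neumann operator has diagonal $5,7.5,15.5,\dots$ and off-diagonal entries $-3/2$. The bound $3|\xi_i\xi_{i+1}|\le\xi_i^2+\frac94\xi_{i+1}^2$ gives $\alpha_2\ge4$.
- In the basis $1,\cos2x,\dots$, the diagonal is $3,5,11,21,\dots$ and the off-diagonal entries are $-3/\sqrt2,-3/2,-3/2,\dots$. Using $3|\xi_i\xi_{i+1}|\le\frac12\xi_i^2+\frac92\xi_{i+1}^2$ for $i\ge1$ gives $\langle(H-6)\xi,\xi\rangle\ge-3(\xi_0+\xi_1/\sqrt2)^2$. Hence $\alpha_3\ge6$.

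The function $f=\cos^3x$ satisfies both boundary conditions, and $Hf=-3\cos x+10.5\cos^3x-6\cos^5x$. Wallis integrals give
$$\|f\|_2^2=\frac{5\pi}{16},\qquad\|f\|_{4/3}^2=\Big(\frac{3\pi}8\Big)^{3/2},\qquad\frac{\langle Hf,f\rangle}{\|f\|_2^2}=1.65,\qquad\frac{\|(H-1.65)f\|_2^2}{\|f\|_2^2}=0.4275.$$
Thus $\beta_1\le1.65<2<\mu_c$, and $\mu=3$ lies in the first gap. On the even Neumann spectrum $1/(3-E)\ge-1/3$. With $h=1.35$ we have the identity
$$\frac1{3-E}=\frac1h+\frac{E-1.65}{h^2}+\frac{(E-1.65)^2}{h^2(3-E)}.$$
Averaging it over the spectral measure of $f$ gives
$$hS_N\ge\frac{5\pi/16}{(3\pi/8)^{3/2}}\Big(1-\frac{0.4275}{3h}\Big)>0.686.$$

Let $w$ be the first Dirichlet eigenfunction, with $\|w\|_2=1$. It is the only positive direction of $K_D$ on the cell, so $hS_D\le\|w\|_4^2$. Put $\theta=\int w^2\sin^2x$. Then $\|w'\|_2^2\le3.3-12\theta$, and
$$1-2\theta=-\int ww'\sin2x\le2\sqrt\theta\,\|w'\|_2.$$
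If $\theta\le0.075$, squaring would give $0.7225\le4\theta(3.3-12\theta)\le0.72$. Hence $\theta>0.075$ and $\|w'\|_2^2<2.4$. Nagy's inequality $\|w\|_4^4\le3^{-1/2}\|w'\|_2\|w\|_2^3$ [22] now gives
$$hS_D<0.8^{1/4}<0.95<0.686\sqrt2.$$
Lemma 4 applies in both cases. ∎

Define $\mathcal V_n$ as the set of depths for which the entire $n$th gap is exceptional. Lemmas 3(b) and 5, applied to the curve of gap midpoints, show that $\mathcal V_n$ has finitely many points in each $[c,\infty)$. Also $6\notin\mathcal V_1$. For $V_0\notin\mathcal V_n$, Lemma 3(b) shows that the exceptional $\mu$ do not accumulate in the gap.

### 3.2. Multiple-peak states

We now finish the proof of Theorem 1. Fix a nonexceptional $p$ and a ground state $u$. By Lemmas 2 and 3(a), $d$ has a zero of odd order $m$ at $t=0$. Fix a small $\tau$, so that $d(\tau)d(-\tau)<0$ and $|d(t)|\ge c|t|^m$ on $[-\tau,\tau]$. For $|t_j|\le\tau$, put
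$$\varepsilon=e^{-\kappa\ell},\quad x_j=X_j+x_*,\quad c_j=s_jg(X_j)^{-1/2},\quad\Phi_j=c_ju_{t_j}(\cdot-X_j),\quad\Phi=\sum_j\Phi_j.$$

For $q=1$ or $3$, consider $H-\mu+qg\Phi^2$ with Dirichlet conditions at all $x_j$. For large $\ell$, its inverse is bounded on $L^\infty$ and $L^2$, uniformly in all the choices. To see this, suppose there were approximate null functions of supremum norm one. Translate a point where each has modulus at least $1/2$ into $[0,\pi]$, and pass to a limit. The limit is a bounded nonzero solution either of $(H-\mu)v=0$, or of the one-hump equation with $v(x_*)=0$. Both are impossible for small $\tau$. The resulting $L^\infty$ estimate also excludes eigenvalues near zero, which gives the $L^2$ bound.

Away from the $x_j$, the residual of $\Phi$ in (1) is uniformly $O(\varepsilon)$. Indeed, products of different humps contribute $O(\varepsilon)$, and the step contributes $O(\varepsilon^{3/2})$. Also $\Phi(x_j)=\Phi_j(x_j)+O(\varepsilon)$.

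The contraction principle gives a decaying $\phi=\Phi+O(\varepsilon)$ that solves (1) away from the $x_j$ and has $\phi(x_j)=\Phi_j(x_j)$. It depends continuously on the $t_j$, and the estimate holds for one-sided derivatives too. Therefore
$$(H-\mu)\phi+g\phi^3=\sum_j\big(c_jd(t_j)+O(\varepsilon)\big)\,\delta(x-x_j).$$
The $j$th coefficient has opposite signs on the faces $t_j=\pm\tau$. By the Poincaré–Miranda theorem, all coefficients vanish at some point of the cube. There $d(t_j)=O(\varepsilon)$, so $t_j=O(\varepsilon^{1/m})$. This proves Theorem 1. ∎

### 3.3. Stability of the multiple-peak states

**Proof of Theorem 2(a).** Near a nonexceptional $\mu_0$, Lemmas 1 and 3(a) show that all ground states lie, up to symmetry, in finitely many charts. Apply Weierstrass preparation and Puiseux's theorem. On either side of $\mu_0$, the real zeros of these functions $d$ form finitely many analytic branches, each of constant multiplicity. Their actions are convergent Puiseux series, so near $\mu_0$ any two are identical or strictly ordered. One branch therefore consists of ground states.

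Let $\mathcal R$ be the set of nonexceptional $\mu$ near which there is an analytic ground-state branch of constant multiplicity. It is open, with countable complement. By (5), $P'=2N$ on $\mathcal R$.

The function $S(\mu)$ is a supremum of functions with locally uniformly bounded second derivatives. Hence $P=S^{-2}$ is locally semiconcave. Suppose $N'\le0$ throughout $\mathcal R\cap(\beta_1,\mu_1)$. Then $P$ is positive and concave on $(\beta_1,\mu_1)$, so $P\ge ch$ for small $h=\mu-\beta_1$.

The first-band Bloch waves $\psi_q$ are analytic near the band top $q=1$, with energies $\beta_1-O((q-1)^2)$. For a fixed nonzero $\chi\in C_c^\infty$, put $f=\int\chi(\xi)\psi_{1+\sqrt h\xi}\,d\xi$. Integration by parts and the Bloch–Plancherel identity give
$$|f(x)|\le C(1+\sqrt h|x|)^{-2},\qquad\langle Kf,f\rangle\ge ch^{-1}\|f\|_2^2\ge c'h^{-3/2}.$$
Using the real or imaginary part of $f$ in (4) yields $S\ge ch^{-3/4}$. Thus $P\le Ch^{3/2}$, a contradiction. ∎

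From now on fix $\mu\in\mathcal S$ and such a branch. Then $\dot u=\partial_\mu u$ satisfies $L_+\dot u=u$ and $\langle\dot u,u\rangle=N'/2>0$. Since $\mu<\mu_c$, we can choose $\zeta_0$ with
$$(\mu-\alpha_1)^2<\zeta_0<(\alpha_2-\mu)^2.$$

**Lemma 6.** For the single hump $u$:

(a) the spectrum of $L_-$ lies in $[\alpha_1-\mu,0]\cup[\alpha_2-\mu,\infty)$;

(b) problem (3) has no eigenvalue with $\zeta<0$.

*Proof.* The compact self-adjoint operator $T=uKu$ satisfies $Tu^2=u^2$. Insert $f=u^3+suh$ in (4), with $h\perp u^2$ bounded and compactly supported away from the zeros of $u$. The terms of order $s^2$ give $\langle Th,h\rangle\le\frac13\|h\|^2$. Such $h$ are dense in $\{u^2\}^\perp$, so the spectrum of $T$ lies in $(-\infty,\frac13]\cup\{1\}$.

(a) Clearly $L_-\ge\alpha_1-\mu$. An eigenvalue $e\in(0,\alpha_2-\mu)$ would make $1$ an eigenvalue of $uK(\mu+e)u$. Since $K(\mu)-K(\mu+e)=eK(\mu)K(\mu+e)>0$, this contradicts $T\le1$.

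(b) For $1<s<3$, the operator $L_s=H-\mu+su^2$ is invertible, and $uL_s^{-1}u=-T(1-sT)^{-1}$ has norm $O((3-s)^{-1})$ near $s=3$. The function $F(s)=\langle L_s^{-1}u,u\rangle$ is decreasing. Substituting $u=L_s\dot u+(3-s)u^2\dot u$ gives $F(s)=N'/2+O(3-s)$. Hence $F>0$ on $(1,3)$.

Let $R$ be the inverse of $L_-$ on $u^\perp$, extended by zero on $u$. We claim that the compact operator $-2uRu$ is at most $1$. If it had an eigenvector $h$ with eigenvalue $c>1$, then $y=R(uh)\neq0$ would be orthogonal to $u$. Also $L_sy$ would be a multiple of $u$ for $s=1+2/c$. This would force $F(s)=0$, so the claim holds.

An eigenvalue $\zeta<0$ gives a nonzero $h=uL_-w$ with
$$h=-2uL_-(L_-^2-\zeta)^{-1}uh.$$
By (a), every nonzero spectral value $e$ of $L_-$ satisfies
$$-\frac{e}{e^2-\zeta}\le-\frac{\zeta_0}{\zeta_0-\zeta}\cdot\frac1e.$$
Thus $\|h\|^2\le\frac{\zeta_0}{\zeta_0-\zeta}\|h\|^2$, which is impossible. ∎

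**Proof of Theorem 2(b).** Put $k=k_l+k_r$ and take $\ell\in2\pi\mathbb N$ large. Choose $X_{j+1}-X_j=\ell+jJ$, with $k_l$ centres at or below $-\ell/2$ and the others at or above $\ell/2$. The constant $J\in\pi\mathbb N$ is fixed in step 1, and the signs in step 2. Below, $L_\pm$ refer to the multihump state $\phi$.

*Step 1: the humps are displaced.* Let $\Psi_j=(\partial_tu_t)(\cdot-X_j)$ at $t=t_j$, and put $r=\phi-\Phi_j$. Consider the interval between the midpoints to the neighbouring humps; for an outer hump it is a half-line. On it, $r(x_j)=0$ and
$$|r|\le C\min(\varepsilon e^{\kappa|x-x_j|},\sqrt\varepsilon).$$
Subtract the equations for $\phi$ and $\Phi_j$, and test against $\Psi_j$. The terms nonlinear in $r$, and the term due to the step, contribute $O(\varepsilon^{3/2})$. Hence
$$c_jd(t_j)=\tfrac12\big[\Psi_jr'-\Psi_j'r\big]_{\text{left end}}^{\text{right end}}+O(\varepsilon^{3/2}).$$

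At a midpoint, $\Psi_j$ and $r$ are asymptotic to nonzero multiples of independent Floquet solutions. The left and right boundary terms therefore have moduli
$$(C_-+o(1))|c_{j-1}|e^{-\kappa(X_j-X_{j-1})}\quad\text{and}\quad(C_++o(1))|c_{j+1}|e^{-\kappa(X_{j+1}-X_j)},$$
with $C_\pm>0$ independent of $J$. At least one is present because $k\ge2$. Fix $J$ so large that the left term dominates whenever both are present. Then
$$|t_j|\asymp\varepsilon^{1/m}\quad\text{for all }j.\tag{7}$$

*Step 2: the signs.* Let $R_\pm$ be the inverses of $L_\pm$ with Dirichlet conditions at the $x_j$. They are uniformly bounded by section 3.2. For $\xi\in\mathbb C^k$, let $E_\pm\xi$ be the decaying solution of $L_\pm v=0$ away from the $x_j$ with $v(x_j)=\xi_j$. Define real symmetric tridiagonal matrices $D_\pm$ by
$$L_\pm E_\pm\xi=\sum_j(D_\pm\xi)_j\,\delta(x-x_j).$$

The functions $\Psi_j$ and $\Phi_j/\Phi_j(x_j)$ solve the problems defining the $j$th columns of $E_+$ and $E_-$, with errors $O(\varepsilon)$ in $L^2\cap L^\infty$. They thus equal those columns up to $O(\varepsilon)$. Since $d(t_j)=O(\varepsilon)$,
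$$D_+=\mathrm{diag}\,(d'(t_j))+O(\varepsilon),\qquad D_-=O(\varepsilon).\tag{8}$$

The off-diagonal entry $b_j=(D_-)_{j,j+1}$ is nonzero by uniqueness for ordinary differential equations. Its sign is unchanged under any deformation of $\rho$ that keeps the Dirichlet problem invertible. For all choices of signs, $\rho$ is uniformly close to $\sum_iu^2(\cdot-X_i)$. So the sign of $b_j$ does not depend on the $s_i$, and we may choose them successively so that $b_js_js_{j+1}<0$.

The vector $\phi_j=\phi(x_j)$ lies in the kernel of $D_-$. Consequently
$$\langle D_-\eta,\eta\rangle=-\sum_jb_j\phi_j\phi_{j+1}\Big|\frac{\eta_{j+1}}{\phi_{j+1}}-\frac{\eta_j}{\phi_j}\Big|^2\ge0.\tag{9}$$

Suppose now that, along a sequence $\ell\to\infty$, problem (3) has eigenvalues with $\zeta\notin[0,\infty)$.

*Step 3: these $\zeta$ tend to zero.* Negative $\zeta$ are bounded, by section 2.2. If they had a nonzero limit, the translation argument of section 3.2 would give a bounded solution of the free or the one-hump problem with nonreal $\omega$. The free problem has none. For one hump such a solution decays, contradicting Lemma 6(b). The same argument and Lemma 6(a) show that the spectrum of $L_-$ in $(0,\sqrt{\zeta_0})$ lies in $(0,e_\ell]$, where $e_\ell\to0$.

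Let $\zeta$ be nonreal. The real numbers $\langle L_+v,v\rangle$ and $\langle L_-w,w\rangle$ have product $\zeta|\langle v,w\rangle|^2$. Hence $\langle v,w\rangle=0$, and both vanish. With $h=\sqrt\rho\,L_-w$, this gives
$$\langle L_-(L_-^2-\zeta_0)w,w\rangle+2\|h\|^2=0.$$
Also $(L_-^2-\zeta)w=-2\sqrt\rho\,h$, so $h\ne0$.

Since $L_-\ge\alpha_1-\mu$, the polynomial $e(e^2-\zeta_0)$ is nonnegative on the spectrum of $L_-$ outside $(0,e_\ell]$. Let $\Pi$ be the spectral projection on that interval. If $|\zeta|>e_\ell^2$, then
$$2\|h\|^2\le\zeta_0e_\ell\|\Pi w\|^2\le\frac{Ce_\ell\|h\|^2}{(|\zeta|-e_\ell^2)^2}.$$
Thus $\zeta\to0$ in this case too.

*Step 4: reduction to matrices.* Let $\xi$ and $\eta$ be the values of $v$ and $w$ at the $x_j$. Equation (3) gives
$$v=E_+\xi+\omega R_+w,\quad w=E_-\eta+\omega R_-v,\quad D_+\xi=\omega E_+^*w,\quad D_-\eta=\omega E_-^*v.$$
For small $\zeta$ we solve the first two equations. This shows that $(\xi,\eta)\ne0$ and
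$$(D_+-\zeta B)\xi=\omega\Gamma\eta,\qquad(D_--\zeta A)\eta=\omega\Gamma^{\mathsf T}\xi,\tag{10}$$
where
$$\Gamma=E_+^*(1-\zeta R_-R_+)^{-1}E_-,\quad A=E_-^*(1-\zeta R_+R_-)^{-1}R_+E_-,\quad B=E_+^*(1-\zeta R_-R_+)^{-1}R_-E_+.$$
These matrices are analytic in $\zeta$ and real for real $\zeta$, and $A$ and $B$ are symmetric.

Write $\Psi=\partial_tu_t|_{t=0}$ and $u_*=u(x_*)$, and let $R_\pm^0$ be the one-hump Dirichlet inverses. As $\ell\to\infty$ and $\zeta\to0$,
$$\Gamma\to\frac{\langle\Psi,u\rangle}{u_*}I,\qquad A\to\frac{\langle R_+^0u,u\rangle}{u_*^2}I,\qquad B\to\langle R_-^0\Psi,\Psi\rangle I.$$
Moreover, $L_+\dot u=u$ for the single hump gives $\dot u=\dot u(x_*)\Psi+R_+^0u$. Therefore
$$\dot u(x_*)\,d'(0)=\langle\Psi,u\rangle,\qquad\tfrac12N'=\langle R_+^0u,u\rangle+\dot u(x_*)\langle\Psi,u\rangle.\tag{11}$$

We will use the following observation. Suppose that
$$D\xi=\zeta W(\zeta)\xi,\qquad|\xi|=1,\quad D\ge0,\quad\zeta\ne0.\tag{12}$$
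Assume that $W$ is analytic on $|\zeta|/2\le|\zeta'|\le2|\zeta|$, with $W(\bar\zeta')=W(\zeta')^*$ and $W=cI+o(1)$ there, where $c>0$. Then $\zeta>0$.

Indeed, $f(\zeta')=\zeta'\langle W(\zeta')\xi,\xi\rangle$ is nonnegative at $\zeta$. So $\arg\zeta=o(1)$ and $f(\bar\zeta)=f(\zeta)$. By Cauchy's estimate, $f'=c+o(1)$ on the segment from $\bar\zeta$ to $\zeta$. Hence $\zeta=\bar\zeta>0$.

*Step 5: the case $m=1$.* Here $D_+\to d'(0)I$ is invertible. Eliminating $\xi$ from (10) gives
$$D_-\eta=\zeta\big[A+\Gamma^{\mathsf T}(D_+-\zeta B)^{-1}\Gamma\big]\eta,\qquad\eta\neq0.\tag{13}$$
By (11), the bracket tends to $N'/(2u_*^2)$ times the identity. By (9), this is an instance of (12), so $\zeta>0$, a contradiction.

*Step 6: the case $m\ge3$.* Put $\varepsilon_1=\varepsilon^{1-1/m}$, so that $\ell\varepsilon\ll\varepsilon_1\le\varepsilon^{2/3}$. Lemma 2, (7) and (8) give
$$-D_+\ge c\varepsilon_1I.$$
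By (11), $\Psi\perp u$ and $A\to N'/(2u_*^2)\,I$.

Next, $B$ has a negative limit. Since $\Psi\perp u$, the function $R^0_-\Psi$ has no derivative jump at $x_*$. So $\langle R_-^0\Psi,\Psi\rangle=\langle R\Psi,\Psi\rangle$, with $R$ as in Lemma 6. For the single hump, Lemma 6(a) gives $\zeta_0R\le L_-$, while $L_+\Psi=0$. Thus
$$\zeta_0\langle R\Psi,\Psi\rangle\le\langle L_-\Psi,\Psi\rangle=-2\|u\Psi\|^2<0.$$

The multiplicity is constant along the branch, so $d(t,\mu)$ equals $(t-t(\mu))^m$ times an analytic function. By (5),
$$\langle\partial_tu_t,u_t\rangle=-\partial_\mu d=O(t^{m-1}).$$
Overlaps of different humps are $O(\ell\varepsilon)$. Hence $\Gamma=O(\varepsilon_1+|\zeta|)$.

If $|\zeta|\le\sqrt{\varepsilon\varepsilon_1}$, then $(D_+-\zeta B)^{-1}=O(\varepsilon_1^{-1})$. The bracket in (13) is $A+O(\varepsilon_1)$, and (12) gives $\zeta>0$.

If $|\zeta|>\sqrt{\varepsilon\varepsilon_1}$, then $(D_--\zeta A)^{-1}=O(|\zeta|^{-1})$. Eliminating $\eta$ gives
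$$-D_+\xi=\zeta\big[-B-\Gamma(D_--\zeta A)^{-1}\Gamma^{\mathsf T}\big]\xi,\qquad\xi\ne0.$$
The last term in the bracket is $O((\varepsilon_1+|\zeta|)^2/|\zeta|)=o(1)$. Again (12) gives $\zeta>0$.

In both ranges the estimates hold on the whole annulus required in (12), so we have a contradiction. The states are therefore spectrally stable for all large $\ell\in2\pi\mathbb N$. ∎

## 4. Conclusion

In every finite gap of the cosine lattice, outside discrete sets of depths and chemical potentials, a repulsive Kerr step of any height supports localized states with arbitrarily many humps on each side. When the first gap is wider than the first band, such states can be chosen spectrally stable for an open set of chemical potentials. In particular, stable states with any number of peaks from two upward exist at the depth and step ratio used in [4].

The humps constructed here are far from one another and from the step, whereas those computed in [4] occupy neighbouring wells. The stability result is spectral, concerns the lower part of the first gap, and does not give $\mathcal S$ explicitly. We have not decided whether the sets $\mathcal V_n$ are empty, or whether $6\notin\mathcal V_2$. Lemma 4 reduces a sufficient test at any given depth to estimates on a single cell.
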